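\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openproblem}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Res}{\mathfrak{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Peb}{\mathit{Peb}}
\newcommand{\price}{\mathsf{Peb}}
\newcommand{\bw}{\mathsf{BW\text{-}Peb}}
\newcommand{\VS}{\mathit{VarSp}}

\title{Nearly Tight Space Lower Bounds for $k$-DNF Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Sasson and Nordstr\"om proved that $k$-DNF resolution needs space at least about the $(k+1)$st root of the black-white pebbling price to refute an XOR-pebbling contradiction. Nordstr\"om and Razborov showed that this technique cannot get past a $k$th root, and asked whether $k$-DNF resolution can beat the pebbling price at all.

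We show that it can gain at most a polylogarithmic factor. For every fixed $k$ and every $n$-vertex graph, the space is at least the black pebbling price divided by $O(\log^{k+4}n)$. Hence there are formulas of size $n$ that have constant-space refutations in $(k+1)$-DNF resolution but need space $n/\log^{O(1)}n$ in $k$-DNF resolution, which is nearly the largest separation possible. For arbitrary CNF formulas, we improve the exponent in the substitution space theorem from $1/(k+1)$ to $k/(2k-1)$.
\end{abstract}

\section{Introduction}

The \emph{$k$-DNF resolution} proof system $\Res(k)$ of Kraj\'{\i}\v{c}ek~\cite{Kra01} reasons with disjunctions of terms of size at most $k$, so that $\Res(1)$ is resolution. The \emph{space} of a refutation is the largest number of formulas that it keeps in memory at once~\cite{ET01,ABRW02}.

Much of what is known about resolution space comes from pebbling contradictions. Replace each variable of the pebbling contradiction over a graph $G$ by the exclusive or of two new variables. The resulting formula has short refutations, but it needs space proportional to the black-white pebbling price $\bw(G)$. Ben-Sasson and Nordstr\"om~\cite{BN11} proved this and extended it to $\Res(k)$, using exclusive ors of $k+1$ variables. The extension only gives $\Omega\bigl(\bw(G)^{1/(k+1)}\bigr)$. Accordingly, their space separation of $\Res(k+1)$ from $\Res(k)$ is $O(1)$ versus $\Omega\bigl((n/\log n)^{1/(k+1)}\bigr)$. For the much weaker tree-like systems, Esteban, Galesi and Messner~\cite{EGM04} had obtained $O(1)$ versus $\Omega(n/\log^2n)$.

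The method of \cite{BN11} translates each memory configuration into the clauses that it implies about the original variables, and bounds the number of variables in those clauses. Nordstr\"om and Razborov~\cite{NR09} constructed sets of $s$ formulas for which this number is $\Omega(s^k)$. A root is therefore inherent in the method, and they asked whether it is inherent in the proof system.
\begin{quote}
\emph{Can $k$-DNF resolution refute XOR-pebbling contradictions in asymptotically less space than the black-white pebbling price?}
\end{quote}
We know of no improvement of these bounds for any $k\ge2$ since then. Lower bounds on space that go through width, such as those in \cite{GKT25,PR22}, do not help, because the formulas have refutations of constant width.

In this paper we answer the question up to a polylogarithmic factor. For every graph $G$ on $n$ vertices, we prove the space lower bound
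\[
\Omega\bigl(\price(G)/\log^{k+4}n\bigr),
\]
where $\price(G)\ge\bw(G)$ is the black pebbling price. For bounded indegree, space $O(\price(G))$ suffices even in resolution. We also prove the bound $\Omega\bigl(\bw(G)^{k/(2k-1)}\bigr)$, which does not depend on $n$ and comes from a theorem about all CNF formulas. Both proofs work with nested time intervals of the refutation instead of translating each configuration on its own, and so avoid the obstacle in~\cite{NR09}.

Section~\ref{sec:prelim} contains definitions and earlier results. The two lower bounds are proved in Sections~\ref{sec:peb} and~\ref{sec:subst}. Section~\ref{sec:impl} draws the consequences for the space hierarchy and for trade-offs, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Fix $k\ge1$ and a function $g\colon\{0,1\}^\ell\to\{0,1\}$ that is \emph{$k$-non-authoritarian}: every assignment to at most $k$ inputs extends both to a point of $g^{-1}(0)$ and to a point of $g^{-1}(1)$. The main example is the exclusive or $\oplus_{k+1}$ of $k+1$ bits. Hidden constants depend only on $k$ and $\ell$, and on the indegree where that is assumed bounded. Logarithms are binary.

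For a CNF formula $F$ in variables $x_u$, the formula $F[g]$ is obtained by replacing each $x_u$ by $g(y_u)$ and expanding to CNF. The $\ell$ new variables $y_u$ form the \emph{block} $u$. For an assignment $y$ to a set of blocks, $g(y)$ is the corresponding assignment to the $x_u$. Terms are consistent conjunctions of literals, and the empty term is true. Two terms are \emph{disjoint} if they mention no common block. To restrict a DNF formula, we delete its falsified terms and its satisfied literals.

Our lower bounds hold for the following semantic notion, which includes all ordinary $\Res(k)$-refutations.

\begin{definition}\label{def:ref}
An \emph{$\Res(k)$-refutation} of $F[g]$ is a sequence $\DD_0,\dots,\DD_\tau$ of sets of $k$-DNF formulas such that $\DD_0$ is identically true, $\DD_\tau$ is unsatisfiable, and for each $t\ge1$ there is $A_t\in F\cup\{1\}$ with
\[
y\models\DD_{t-1}\ \text{ and }\ g(y)\models A_t\quad\Longrightarrow\quad y\models\DD_t .
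\]
Its \emph{length} is $\tau$ and its \emph{space} is $\max_t|\DD_t|$.
\end{definition}

The \emph{variable space} $\VS(F)$ is the least $V$ for which there are Boolean functions $1=h_0,\dots,h_\tau=0$ and $A_t\in F\cup\{1\}$ such that $h_{t-1}\wedge A_t\models h_t$, where $h_{t-1}$, $A_t$ and $h_t$ together depend on at most $V$ variables. By implicational completeness, such a sequence gives a resolution refutation with at most $\tau$ axiom downloads and at most $V$ variables in memory at any time. So this is the usual measure.

Let $G$ be a directed acyclic graph (DAG) with a unique sink $z$. The \emph{pebbling contradiction} $\Peb_G$ consists of $\bar x_z$ and, for every vertex $v$, the clause $x_v\vee\bigvee_{u\in\mathrm{pred}(v)}\bar x_u$. In the black pebble game, a pebble may be placed on a vertex whose predecessors all carry pebbles, and may be removed at any time. The price $\price(G)$ is the least number of pebbles with which $z$ can be pebbled. The black-white game allows additional moves, so $\bw(G)\le\price(G)$; see~\cite{Nor13}.

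The theorem that we improve on is the following.

\begin{theorem}[\cite{BN11}]\label{th:BN}
If $F$ has constant width and $F[g]$ has an $\Res(k)$-refutation in space $s$, then $\VS(F)=O(s^{k+1})$. For $k=1$, $\VS(F)=O(s)$.
\end{theorem}

The next facts are used only in Section~\ref{sec:impl}.

\begin{theorem}\label{th:known}
Let $G$ be a single-sink DAG of bounded indegree on $n$ vertices.
\begin{enumerate}
\item \textup{\cite{BIW04,BN11}} $\Peb_G[g]$ has a resolution refutation in space $O(\price(G))$.
\item \textup{\cite{BN11}} $\Peb_G[\oplus_{k+1}]$ has a syntactic $\Res(k+1)$-refutation in length $O(n)$ and space $O(1)$.
\item \textup{\cite{Ben09,BN11}} A resolution refutation of $\Peb_G$ with variable space $V$ and $\tau$ axiom downloads yields a black-white pebbling of $G$ with $O(V)$ pebbles and $O(\tau)$ moves.
\item \textup{\cite{PTC77,GT78}} There are explicit such graphs with $\price(G)=\Omega(n/\log n)$.
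\end{enumerate}
\end{theorem}

\section{A Nearly Tight Lower Bound for Pebbling Contradictions}\label{sec:peb}

\begin{theorem}\label{th:main}
Let $G$ be a single-sink DAG on $n\ge2$ vertices. Every $\Res(k)$-refutation of $\Peb_G[g]$ has space $\Omega\bigl(\price(G)/\log^{k+4}n\bigr)$.
\end{theorem}

Informally, the value of a $k$-DNF formula on a random assignment is determined by $O(\log^kn)$ blocks, except with polynomially small probability. This would suffice for short refutations, but a refutation in small space can be far too long for a union bound.

We therefore inspect only polynomially many configurations, by repeated binary search for a true configuration followed by a false one. A block receives a random value only when the search needs it. The value is used on the stretch of time during which the block stays relevant, and is not carried beyond that stretch. Only the inspected times and the ends of these stretches enter the union bound. We first define relevance, then describe the search as a game on $G$, and finally combine the two.

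\subsection{Sketches of $k$-DNF Formulas}\label{sec:sketch}

We use the familiar dichotomy between many disjoint terms and a small cover, as in~\cite{SBI04}. What matters here is that the decomposition stays small when it is maintained under an arbitrary sequence of restrictions.

Fix $p\ge1$. A DNF formula is \emph{fat} if it contains the empty term or $p$ pairwise disjoint terms. Let $\pi$ be an assignment to some blocks. A \emph{sketch} of a $k$-DNF formula $D$ under $\pi$ is a list of pairs $(C,E)$ such that
\[
D=\bigvee_{(C,E)}C\wedge E\qquad\text{on all assignments extending }\pi .
\]
Here the \emph{core} $C$ is a conjunction of literals, and $E$ is a DNF formula on the blocks not assigned by $\pi$.

We start with $\pi$ empty and the single pair $(1,D)$. A pair $(C,E)$ with $E$ not fat is \emph{expanded} as follows. Take a maximal family of disjoint terms of $E$. It mentions at most $kp$ blocks, and every term of $E$ contains a literal from one of them. Replace $(C,E)$ by the pairs $(C\wedge l,E_l)$, one for each of the at most $2k\ell p$ literals $l$ on these blocks. The formula $E_l$ consists of the terms of $E$ that contain $l$, with $l$ deleted. If $E$ has no terms, the pair disappears.

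We expand until every $E$ is fat. When $\pi$ is extended, we \emph{update} the sketch by restricting every $E$ and expanding again. A sketch of a set $\DD$ consists of a sketch of each member. Its \emph{kernel} is the set of blocks mentioned in any core created so far, so the kernel only grows.

\begin{lemma}\label{lem:sketch}
If $|\DD|\le s$, then over any sequence of updates at most $S=2s(2k\ell p)^k$ pairs are created, and the kernel has size at most $S$.
\end{lemma}

\begin{proof}
The pairs created for one formula form a tree with branching at most $2k\ell p$. At depth $j$ the terms of $E$ have at most $k-j$ literals, so the depth is at most $k$. Each new pair adds at most one block to the kernel.
\end{proof}

The sketch \emph{accepts} an assignment to its kernel if every member of $\DD$ has a pair with a true core, and \emph{rejects} it otherwise. Let $y$ be a total assignment extending $\pi$. If $y$ is rejected, it falsifies $\DD$. If $y$ is accepted and still falsifies $\DD$, it falsifies one of the fat formulas $E$.

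\subsection{An Interval Game}

The game has parameters $G$, $\tau$ and $S$. A position consists of times $0\le a<b\le\tau$, a vertex $v$ called the \emph{head}, and vertex sets $K_0,\dots,K_\tau$ of size at most $S$. Initially $a=0$, $b=\tau$, the head is the sink, and $K_0=K_\tau=\emptyset$. The player sees the whole position and has two kinds of moves.
\begin{itemize}
\item \emph{Cut} at a time $c$ with $a<c<b$. The opponent replaces either $a$ or $b$ by $c$. It may then enlarge any sets other than $K_a$ and $K_b$, keeping their sizes at most $S$.
\item \emph{Descend}, that is, move the head to a predecessor outside $K_a\cup K_b$.
\end{itemize}
The player wins if $b=a+1$ and a descent is possible.

\begin{lemma}\label{lem:game}
Let $m,S\ge1$. If $G$ has at most $2^m$ vertices and $\price(G)\ge20m^4S$, then the player can win with at most $(mS+1)(1+\log\tau)$ cuts.
\end{lemma}

\begin{proof}
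The player keeps a growing set $R$ of removed vertices, initially empty. For $u\notin R$, let $P(u,R)$ be the black price of pebbling $u$ in $G-R$. It does not increase as $R$ grows. Call $u\ne v$ \emph{exposed} if $G-R$ has a path from $u$ to the head $v$. As in~\cite{BIW04}, pebbling $u$ first and leaving it pebbled gives
$P(v,R)\le\max\{P(u,R),\,1+P(v,R\cup\{u\})\}$. Hence, for $u\notin R\cup\{v\}$,
\begin{equation}\label{eq:remove}
\begin{gathered}
\text{if $P(v,R)\ge H$, and either $u$ is not exposed or $P(u,R)<H$,}\\
\text{then $P(v,R\cup\{u\})\ge H-1$.}
\end{gathered}
\end{equation}

Number the vertices in topological order by $m$-bit integers. The \emph{scale} of a vertex $u<v$ is the position $i\in\{1,\dots,m\}$ of the most significant bit in which $u$ and $v$ differ. Let $L_i$ be the set of vertices of scale $i$. If nonempty, it consists of the vertices in a dyadic interval of length $2^{i-1}$. When the head moves to a vertex of scale $j$, the sets $L_i$ with $i>j$ stay the same, and the new sets $L_i$ with $i\le j$ are contained in the old $L_j$.

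The player also keeps a round counter $\lambda$ and \emph{ages} $\alpha_1\le\dots\le\alpha_m$, all initially $0$. Put $\delta=8m^2$ and
\begin{align*}
W&=m\delta\lambda+|R|, &
H_i&=\price(G)-W+\delta\sum_{j>i}\alpha_j\quad(0\le i\le m),\\
U_i&=\bigl((K_a\cup K_b)\cap L_i\bigr)\setminus R, &
M_i&=\max\{P(u,R): u\in L_i\text{ is exposed}\},
\end{align*}
with $\max\emptyset=-\infty$. Think of $H_i$ as the price that the player demands of a new head of scale $i$. Scale $i$ is \emph{critical} if $M_i\ge H_i+\delta\alpha_i/2$. Descents follow paths in $G-R$, so they expose no new vertices. Thus $M_i$ cannot increase unless the head moves to a vertex of scale at least $i$.

\medskip\noindent\textbf{The strategy.}
First descend to the lowest-numbered vertex $u$ with $P(u,\emptyset)\ge\price(G)$. Now $M_i<H_i$ for all $i$. Then play rounds consisting of four steps.
\begin{enumerate}
\item Call a time $t$ with $a<t<b$ \emph{cheap} if $|K_t\cap L_i|\le\alpha_i$ for all $i$. While there are cheap times, cut at a median one.
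\item Increase $\lambda$ and all ages by $1$.
\item Set $r=0$. While some scale $j>r$ is critical, add the elements of $U_{r+1},\dots,U_j$ to $R$, in this order, and set $r=j$. The final $r$ is the \emph{rank} of the round.
\item Let $u$ be the lowest-numbered exposed vertex whose scale $j$ satisfies $j\le r$ and $P(u,R)\ge H_j$. If there is such a $u$, descend to it along a path in $G-R$ and reset $\alpha_1,\dots,\alpha_j$ to $0$.
\end{enumerate}
The descents in Step~4 are legal, since the vertices entered have scale at most $r$ and $U_1,\dots,U_r$ are empty. Enlarging the sets $K_t$ creates no cheap times, so Step~1 makes at most $1+\log\tau$ cuts.

\medskip\noindent\textbf{The invariants.}
We claim that between rounds
\begin{enumerate}
\item[(a)] $P(v,R)\ge H_0$;
\item[(b)] no scale is critical;
\item[(c)] each of $K_a$ and $K_b$ has at most $\alpha_i$ vertices in $L_i\setminus R$, for every $i$.
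\end{enumerate}
These hold initially and are preserved by Step~1. Step~2 does not change $H_0$.

To see that Step~3 preserves (a), use the values of $\alpha_j$, $H_j$ and $M_j$ from the start of the round. By (b),
\[
M_j<H_j+\delta\alpha_j/2\le H_0-\delta\alpha_j/2 .
\]
Suppose that $u\in U_j$ is about to be added and that $d$ vertices have been added earlier in the round. By (c), $d\le2m\alpha_j\le\delta\alpha_j/2$. So if $u$ is exposed, then $P(u,R)<H_0-d$. By \eqref{eq:remove} and induction on $d$, the price of the head is at least $H_0-d-1$ after $u$ is added, as required.

If Step~4 moves the head to a vertex of scale $j$, then $H_0,\dots,H_j$ all become equal to $H_j$, and the other $H_i$ do not change. This gives (a). Whether or not the head moves, the choice of $u$ ensures that
\begin{equation}\label{eq:clean}
M_i<H_i\quad\text{for all $i\le r$ at the end of a round of rank $r$.}
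\end{equation}
Scales above $r$ are not critical after Step~3, and Step~4 does not make them critical. This gives (b). Finally, (c) holds because the sets $U_i$ with $i\le r$ are empty and the other ages were not reset.

\medskip\noindent\textbf{Few vertices are removed.}
A round of rank $r\ge1$ adds at most $2m\alpha_r$ vertices to $R$, where $\alpha_r$ is the age during Step~3. Consider the period that starts at the end of the last earlier round of rank at least $r$ (or just before the first round, if there is none) and ends when scale $r$ is found critical in this round. At its start $M_r<H_r$, by \eqref{eq:clean}. During the period $M_r$ does not increase, and no $\alpha_j$ with $j>r$ decreases. So $H_r$ falls by more than $\delta\alpha_r/2$, and $W$ grows by at least as much.

The number of vertices added in the round is therefore at most $4m/\delta=1/(2m)$ times the growth of $W$ in its period. Periods belonging to rounds of the same rank are disjoint. Summing over the $m$ ranks gives $|R|\le W/2$, and hence
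\begin{equation}\label{eq:W}
W\le2m\delta\lambda=16m^3\lambda\quad\text{between rounds.}
\end{equation}

\medskip\noindent\textbf{The player wins in round $mS+1$.}
Suppose that some $t$ satisfies $a<t<b$ after Step~1 of this round. In each of the $mS+1$ rounds, $t$ was not cheap at the end of Step~1. So $|K_t\cap L_i|>\alpha_i$ held for some $i$, and this remains true if we use the final set $K_t$. In the rounds in which $L_i$ is a given dyadic interval $L$, the age $\alpha_i$ takes distinct nonnegative values. Hence $L$ accounts for at most $|K_t\cap L|$ rounds. Every vertex lies in $m$ dyadic intervals of length less than $2^m$, so there are at most $mS$ rounds, a contradiction.

Thus $b=a+1$ at this point, and $\lambda=mS$. Add all of $U_1,\dots,U_m$ to $R$. These are at most $2m^2S$ vertices, so the argument for Step~3 and \eqref{eq:W} give
\[
P(v,R)\ge\price(G)-16m^4S-2m^2S\ge2 .
\]
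Therefore $v$ has a predecessor outside $R$, and this predecessor is outside $K_a\cup K_b$.
\end{proof}

\subsection{Playing the Game on a Refutation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\DD_0,\dots,\DD_\tau$ be a refutation in space $s$. We may assume that $\DD_0=\emptyset$, that $\DD_\tau$ consists of the formula with no terms, and that no configuration is repeated. Put $m=\lceil\log n\rceil$ and $p=c_0m$ for a large constant $c_0$, and let $S=O(s\log^kn)$ be as in Lemma~\ref{lem:sketch}.

It suffices to show that $\price(G)<20m^4S$, so suppose not. Then $s\le S<mS+1\le n$. There are $O(n^k)$ terms, and hence $\log\tau=O(n^{k+1})$. We let the player of Lemma~\ref{lem:game} play against the following randomized opponent.

\medskip\noindent\textbf{The opponent.}
Let $x$ be the assignment that is $0$ on the vertices visited so far by the head and $1$ elsewhere. The only clause of $\Peb_G$ that $x$ falsifies is the clause of the current head.

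For $1\le t\le\tau$ the opponent keeps an assignment $\eta_t$ to some blocks, initially empty. It belongs to the step from $\DD_{t-1}$ to $\DD_t$. The opponent also keeps a sketch of each $\DD_t$, and $K_t$ is its kernel. Every time is either \emph{open} or \emph{frozen}, and initially only $0$ and $\tau$ are frozen. While $t$ is open we will have $\eta_t=\eta_{t+1}$, and its sketch is kept updated under this assignment. Once $t$ is frozen, its sketch never changes. Note that $K_0=K_\tau=\emptyset$, that the sketch at $0$ accepts, and that the sketch at $\tau$ rejects.

When the player cuts at $c$, the opponent freezes $c$. It then does the following for each $u\in K_c$ not assigned by $\eta_c$, one block at a time.
\begin{enumerate}
\item Find the nearest times $t^-<c<t^+$ whose kernels do not contain $u$, and freeze both.
\item Draw a uniformly random value from $g^{-1}(x_u)$, and give block $u$ this value in $\eta_{t^-+1},\dots,\eta_{t^+}$.
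\item Update the sketches of the open times.
\end{enumerate}
Finally, it sets $a=c$ if the sketch at $c$ accepts $\eta_c$, and $b=c$ otherwise.

A draw creates a difference between $\eta_t$ and $\eta_{t+1}$ only at a frozen time $t$, and only on a block outside $K_t$. So $\eta_t=\eta_{t+1}$ for open $t$, and for all $0<t<\tau$ each block of $K_t$ is either unassigned in both or has the same value in both. In particular, Step~2 never overwrites a value. By Lemma~\ref{lem:sketch}, the opponent plays legally.

We need one more property. Between moves,
\begin{equation}\label{eq:consistent}
\text{if $a<t\le b$ and $\eta_t$ assigns block $u$, then $u\in K_a\cup K_b$ and the value lies in $g^{-1}(x_u)$.}
\end{equation}
Indeed, the value was drawn during a cut at some time $c$, and now $c\le a$ or $c\ge b$. It reached $\eta_t$, so $u\in K_a$ in the first case and $u\in K_b$ in the second. The interval only shrinks, so the same reasoning applies at every descent since the draw. Hence the head has not entered $u$ since then, and $x_u$ has not changed.

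\medskip\noindent\textbf{Every play falsifies a fat formula.}
The player reaches a position with $b=a+1$ in which a descent is possible. The assignments $x$ before and after this descent falsify different clauses, so one of them satisfies $A_b$. Call that one $x$. Complete $\eta_b$ to a total assignment $y$ by drawing the remaining blocks $u$ from $g^{-1}(x_u)$, one at a time. By \eqref{eq:consistent}, $g(y)=x$.

The sketches at $a$ and $b$ are under assignments that $y$ extends. The sketch at $b$ rejects $y$, so $y$ falsifies $\DD_b$. By Definition~\ref{def:ref}, $y$ also falsifies $\DD_a$. But the sketch at $a$ accepts $y$. So there is always a frozen time $t$, namely $a$, and a fat formula $E$ in its sketch, such that $\eta_{t+1}$ ends up falsifying every term of $E$.

\medskip\noindent\textbf{This has probability less than $1$.}
Condition on the history up to the moment when a time $t$ is first frozen, and fix $E$ in its sketch. We may assume that $E$ does not contain the empty term. Then it has disjoint terms $T_1,\dots,T_p$, on blocks not yet assigned by $\eta_{t+1}$. From now on, let $\mu_j=0$ if $\eta_{t+1}$ falsifies $T_j$, and otherwise let $\mu_j=2^{-\ell d_j}$, where $d_j$ is the number of blocks of $T_j$ that $\eta_{t+1}$ leaves unassigned.

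Whether a draw is written into $\eta_{t+1}$ is determined before its value is chosen. It affects at most one $T_j$. Since $g$ is $k$-non-authoritarian, it satisfies the literals of $T_j$ in that block with probability at least $2^{-\ell}$, whatever $x_u$ is. Thus $\prod_j(1-\mu_j)$ is a nonnegative supermartingale. It starts at no more than $(1-2^{-k\ell})^p$ and equals $1$ if $E$ is falsified. So $E$ is falsified with conditional probability at most $(1-2^{-k\ell})^p$.

There are $O(n^{k+2})$ cuts. Each freezes at most $2n+1$ times, and each sketch has at most $n$ pairs. The total probability is therefore $O(n^{k+4})(1-2^{-k\ell})^p$, which is less than $1$ if $c_0$ is large enough. This contradiction proves the theorem.
\end{proof}

\section{An Improved Substitution Space Theorem}\label{sec:subst}

We now turn to arbitrary formulas. By \cite{NR09}, the translation behind Theorem~\ref{th:BN} cannot give an exponent below $k$. The true exponent is nevertheless below $2$.

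\begin{theorem}\label{th:subst}
If $F[g]$ has an $\Res(k)$-refutation in space $s$, then $\VS(F)=O\bigl(s^{2-1/k}\bigr)$.
\end{theorem}

We translate only selected configurations, each into a function of $O(s)$ variables. After one has been translated, we wait until few formulas in memory depend on its blocks, and translate again. At all times in between, fixing those blocks simplifies many formulas, so that part of the refutation can be handled by recursion. The idea of recursing into an interval in which all configurations have become simpler is taken from the work of Galesi, Ko\l odziejczyk and Thapen~\cite{GKT25} on monomial space and width.

\subsection{A Potential for $k$-DNF Formulas}

Let $\rho$ choose independent uniform values $\rho_u^0\in g^{-1}(0)$ and $\rho_u^1\in g^{-1}(1)$ for every block $u$, and write $\rho(x)=(\rho_u^{x_u})_u$. A term is \emph{secured} if $\rho(x)$ satisfies it for all $x$. A term of size at most $k$ is secured with probability at least $q=4^{-k\ell}$, independently for disjoint terms. We say that $\rho$ \emph{decides} $D$ on a set of blocks $X$ if, for every $x$, the part of $\rho(x)$ on $X$ satisfies a term of $D$ or falsifies all its terms.

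The next two lemmas use the same decomposition. The \emph{span} of a term is the number of blocks that it mentions. Let all terms of $D$ have span at most $j$, where $j\ge1$. Take a maximal family of disjoint terms of span exactly $j$. Let $r$ be its size and $Z$ its set of blocks. Grouping terms by their possibly empty part $T$ on $Z$ gives
\begin{equation}\label{eq:decomp}
D=\bigvee_TT\wedge D_T .
\end{equation}
There are at most $N_r=(2k\ell r+1)^k$ formulas $D_T$. They avoid $Z$, and their terms have span less than $j$.

\begin{lemma}\label{lem:decide}
For every $k$-DNF formula $D$ there is a set $X_D$ of blocks of $D$, depending only on the values of $\rho$ on the blocks of $D$, such that $\rho$ decides $D$ on $X_D$ and $\mathrm{E}\,|X_D|=O(1)$.
\end{lemma}

\begin{proof}
We use induction on the span $j$. For $j=0$ take $X_D=\emptyset$. Otherwise use \eqref{eq:decomp}. If a term of the family is secured, let $X_D$ consist of the blocks of the first such term. If not, let $X_D=Z\cup\bigcup_TX_{D_T}$. By independence, the expected size is at most $k+(1-q)^r\bigl(kr+O(N_r)\bigr)$, which is bounded uniformly in $r$.
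\end{proof}

For a set of blocks $B$, let $e(D,B)$ be the probability that $\rho$ does not decide $D$ on the complement of $B$. Define
\[
\Phi(D)=\sup\sum_i e\bigl(D|_{\gamma_1\cdots\gamma_{i-1}},B_i\bigr),
\]
where the supremum is over all sequences of disjoint sets of blocks $B_i$ with assignments $\gamma_i$ to them. Extend $e$ and $\Phi$ to sets of formulas by summing. By definition, for every assignment $\gamma$ to $B$,
\begin{equation}\label{eq:drop}
\Phi(\DD|_\gamma)\le\Phi(\DD)-e(\DD,B).
\end{equation}

\begin{lemma}\label{lem:potential}
$\Phi(D)=O(1)$ for every $k$-DNF formula $D$.
\end{lemma}

\begin{proof}
Let $\Phi_j$ be the supremum of $\Phi$ over $k$-DNF formulas of span at most $j$. Then $\Phi_0=0$. Fix $D$ of span at most $j$, where $j\ge1$, and a sequence $(B_i,\gamma_i)$. Put $D^i=D|_{\gamma_1\cdots\gamma_i}$, and let $r_i$ be the largest number of disjoint terms of span $j$ in $D^i$. Such terms are terms of $D$ that avoid $B_1,\dots,B_i$, so $r_i$ is nonincreasing.

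Let $i_0,\dots,i_1$ be the indices $i\ge1$ with $r_i=r$, and take a family of $r$ disjoint terms of span $j$ in $D^{i_1}$. It avoids $B_1,\dots,B_{i_1}$ and is maximal in $D^{i_0}$. Use it to decompose $D^{i_0}$ as in \eqref{eq:decomp}.

Suppose that $i_0\le i\le i_1$ and that $\rho$ does not decide $D^{i-1}$ outside $B_i$. Then no term of the family is secured. If $i>i_0$, then in addition $\rho$ fails to decide some $(D^{i_0})_T|_{\gamma_{i_0+1}\cdots\gamma_{i-1}}$ outside $B_i$. These two events depend on different blocks and are independent. Therefore
\[
\sum_{i=i_0}^{i_1}e(D^{i-1},B_i)\le(1-q)^r(1+N_r\Phi_{j-1}).
\]
The sum of the right-hand side over $r\ge0$ converges. By induction, $\Phi_k$ is finite.
\end{proof}

\subsection{Translating Selected Configurations}

Put $w=\lceil s^{1/k}\rceil$.

\begin{lemma}\label{lem:local}
There is a constant $c_1$ with the following property. If $|\DD|\le s$ and $e(\DD,B)\le w$, then there are $\rho$ and a set $B'$ of at most $c_1s$ blocks such that, whenever $y\models\DD$ and $y$ agrees with $\rho(g(y))$ on $B'\setminus B$, some assignment $y'$ to $B'$ with $g(y')=g(y)|_{B'}$ makes $\DD$ identically true.
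\end{lemma}

\begin{proof}
Build a sketch of $\DD$ under the empty assignment, with $p$ a large constant multiple of $w$, but do not expand pairs at depth $k-1$. A pair $(C,E)$ in which $E$ does not contain the empty term is then of one of two kinds. Either it has depth $k-1$ and $E$ is a clause, or it has smaller depth and we can designate $p$ disjoint terms of $E$. Each formula has $O(w^{k-1})$ pairs, and its cores and designated terms mention $O(w^{k-1})$ blocks.

Call $D\in\DD$ \emph{bad} if $\rho$ does not decide it outside $B$. Let $D'$ consist of the terms of $D$ that avoid $B$, and let $D''$ consist of the parts outside $B$ of all terms of $D$. If $D$ is not bad, then every $\rho(x)$ satisfies $D'$ or falsifies $D''$. So $\rho$ decides all formulas that are not bad on the set $X=\bigcup_D(X_{D'}\cup X_{D''})$, which avoids $B$.

Fix $\rho$ such that
\begin{enumerate}
\item[(i)] at most $4w$ formulas are bad;
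\item[(ii)] $|X|=O(s)$;
\item[(iii)] in every pair with designated terms, more than $4kw$ of these have their part outside $B$ secured.
\end{enumerate}
By Markov's inequality and Lemma~\ref{lem:decide}, each of (i) and (ii) fails with probability at most $1/4$. By a Chernoff bound and $s\le p^k$, (iii) fails with probability $O(p^{2k})\exp(-qp/8)\le1/4$. So such a $\rho$ exists.

Let $Y$ consist of $X$ and the blocks in the cores and designated terms of the bad formulas. Then $|Y|=O(s+w^k)=O(s)$. The sketches of the bad formulas contain $O(s)$ clauses $E$ at depth $k-1$. We treat them by the usual matching argument~\cite{AL86,ABRW02}. Take a maximal subfamily $J$ that mentions at most $|J|$ blocks outside $Y$, and add these blocks to $Y$. By maximality and Hall's theorem, each remaining clause can be given a private block that it mentions and that lies outside the enlarged $Y$. Let $B'$ consist of $Y$ and the private blocks.

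Given $y$, start from $y'=y|_{B'}$. Each change below sets at most $k$ literals in a block, so it can be made without changing the value of $g$. First change every private block to satisfy its clause. For each bad formula, choose a pair with $y\models C\wedge E$ and reserve the blocks of $C$. If $E\in J$, also reserve the block of a true literal of $E$.

Now go through the chosen pairs that have designated terms. For each, pick a term as in (iii) that avoids the reserved blocks, change its blocks in $B$ to satisfy it, and reserve its blocks. Such a term exists because each bad formula reserves at most $k$ blocks. Its part outside $B$ is already true, since it is secured.

All bad formulas are now true whatever the values outside $B'$ are. The other formulas are decided on $X$, where $y'$ agrees with $y$, so they are true as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:subst}]
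Keep $s$ and $w$ fixed. We prove the following for all $F$, by induction on $j$: if $F[g]$ has a refutation in space at most $s$ with $\Phi(\DD_t)<jw$ for all $0<t<\tau$, then $\VS(F)\le2c_1sj$. By Lemma~\ref{lem:potential} we can take $j=O(s/w)$, which gives the theorem.

If $j=0$, then $\tau=1$, so $A_1$ is the empty clause and $\VS(F)=0$.

Let $j\ge1$. Put $t_0=0$ and $B_0=\emptyset$. Given $t_i<\tau$ and $B_i$, let $t_{i+1}$ be the first $t>t_i$ such that $t=\tau$ or $e(\DD_t,B_i)\le w$. If $t_{i+1}=\tau$, put $B_{i+1}=\emptyset$. Otherwise let $\rho_{i+1}$ and $B_{i+1}$ be given by Lemma~\ref{lem:local} for $\DD_{t_{i+1}}$ and $B_i$. Define $h_i(x)=1$ if some assignment $y'$ to $B_i$ with $g(y')=x|_{B_i}$ makes $\DD_{t_i}$ identically true, and $h_i(x)=0$ otherwise. The first of these functions is $1$ and the last is $0$. It remains to derive $h_{i+1}$ from $h_i$.

Let $Z=B_i\cup B_{i+1}$, and let $\sigma\in\{0,1\}^Z$ satisfy $h_i(\sigma)=1$ and $h_{i+1}(\sigma)=0$. Let $\gamma$ consist of a witness for $h_i(\sigma)=1$ on $B_i$, together with $\rho_{i+1}(\sigma)$ on $B_{i+1}\setminus B_i$. Then $\DD_{t_i}|_\gamma$ is identically true. The set $\DD_{t_{i+1}}|_\gamma$ is unsatisfiable, by Lemma~\ref{lem:local} or because $t_{i+1}=\tau$. For $t_i<t<t_{i+1}$ we have $e(\DD_t,B_i)>w$, so \eqref{eq:drop} gives $\Phi(\DD_t|_\gamma)<(j-1)w$. The restricted interval is thus a refutation of $F|_\sigma[g]$ to which the induction hypothesis applies, and $\VS(F|_\sigma)\le2c_1s(j-1)$.

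Let $1=f_0,\dots,f_r=0$ witness this bound. For any function $h$ of the variables $x_Z$, the sequence $h\wedge(x_Z\ne\sigma\vee f_t)$ derives $h\wedge(x_Z\ne\sigma)$ from $h$ using clauses of $F$. It has variable space at most $|Z|+2c_1s(j-1)\le2c_1sj$. Starting from $h_i$ and eliminating all such $\sigma$ in turn, we reach $h_i\wedge h_{i+1}$, which implies $h_{i+1}$.
\end{proof}

\section{Implications for Space Separations and Time-Space Trade-offs}\label{sec:impl}

Combining the two lower bounds with parts 1 and 3 of Theorem~\ref{th:known} gives the following.

\begin{corollary}
Let $G$ be a single-sink DAG of bounded indegree on $n\ge2$ vertices, and let $s$ be the least space of an $\Res(k)$-refutation of $\Peb_G[\oplus_{k+1}]$. Then $s=O(\price(G))$ and
\[
s=\Omega\left(\max\left\{\frac{\price(G)}{\log^{k+4}n},\ \bw(G)^{k/(2k-1)}\right\}\right).
\]
\end{corollary}

Parts 2 and 4 of Theorem~\ref{th:known}, together with Theorem~\ref{th:main}, give the space hierarchy.

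\begin{corollary}
For every $k$ there are explicit CNF formulas of size $O(n)$ and constant width that have $\Res(k+1)$-refutations in length $O(n)$ and space $O(1)$, while every $\Res(k)$-refutation of them needs space $\Omega(n/\log^{k+5}n)$.
\end{corollary}

Every unsatisfiable CNF formula of size $O(n)$ has a resolution refutation in space $O(n)$~\cite{ET01}. So this separation is optimal up to the polylogarithmic factor.

Neither of our main proofs preserves length. For refutations of moderate length, however, sketches can be combined with a plain union bound. This is the random restriction method of \cite{Ben09,BNT13}, and we record what it gives for $\Res(k)$.

\begin{proposition}\label{prop:tradeoff}
Let $G$ have bounded indegree. An $\Res(k)$-refutation of $\Peb_G[g]$ in length $\tau$ and space $s$ yields a black-white pebbling of $G$ with $O(\tau)$ moves and $O\bigl(s\log^k(2s\tau)\bigr)$ pebbles.
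\end{proposition}

\begin{proof}
Sketch every $\DD_t$ under the empty assignment, with $p$ a large constant multiple of $\log(2s\tau)$. Then $(\tau+1)S(1-q)^p<1$, so some $\rho$ secures a term in every fat formula of every sketch. The value $h_t(x)$ of $\DD_t$ on $\rho(x)$ now depends only on the variables in the kernel, and $h_{t-1}\wedge A_t\models h_t$. Apply part 3 of Theorem~\ref{th:known}.
\end{proof}

Thus pebbling trade-offs up to quasipolynomial time carry over to $\Res(k)$ with a polylogarithmic loss in space.

\section{Concluding Remarks and Open Problems}\label{sec:concl}

We have determined the space complexity of XOR-pebbling contradictions in $\Res(k)$ up to a polylogarithmic factor. Read up to constant factors, the question of Nordstr\"om and Razborov is still open.

\begin{openproblem}
Does every $\Res(k)$-refutation of $\Peb_G[\oplus_{k+1}]$ need space $\Omega(\bw(G))$?
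\end{openproblem}

The interval game relies on the structure of pebbling contradictions, and we do not know whether the exponent in Theorem~\ref{th:subst} is tight for general formulas when $k\ge2$. A substitution theorem that also preserved length would extend Proposition~\ref{prop:tradeoff} to exponential trade-offs with little loss.

\begin{openproblem}
Let $F$ have constant width and $n$ variables. Does an $\Res(k)$-refutation of $F[g]$ in space $s$ imply $\VS(F)\le s\log^{O(1)}n$? If so, can this be achieved with only a polynomial increase in the number of axiom downloads?
\end{openproblem}

\end{document}
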